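\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\CZ}{CZ}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Strong Calabi-Yau structures on Chekanov-Eliashberg algebras]{Strong Calabi-Yau structure on the Chekanov-Eliashberg algebra of a Legendrian homology sphere}
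\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Chekanov-Eliashberg algebra of a closed, connected, horizontally displaceable $n$-dimensional Legendrian in the contactisation of a Liouville manifold is Calabi-Yau over $\Z_2$. Unless the algebra is acyclic, this happens exactly when the Legendrian is a $\Z_2$-homology sphere. In that case we construct a strong $(n+1)$-Calabi-Yau structure, that is, one which lifts to negative cyclic homology. The lift counts perturbed pseudo-holomorphic discs for an explicit $S^1$-equivariant family of Hamiltonian perturbations. We also prove that, whatever the topology of the Legendrian, its contact homology is zero or infinite dimensional.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $(P,\beta)$ be a Liouville manifold of dimension $2n\geq2$, and give $Y=P\times\R$ the contact form $dz+\beta$. A closed connected Legendrian $\La\subset Y$ has a Chekanov-Eliashberg algebra (C-E algebra) $\Ac$, a differential graded algebra (DGA) freely generated by its Reeb chords \cite{Che,EES}. As in \cite{Leg}, we work over $\Z_2$, without loop space coefficients, and we assume that $c_1(P)$ and the Maslov class of $\La$ vanish. One calls $\La$ \textit{horizontally displaceable} if a Hamiltonian isotopy of $P$ moves the projection of $\La$ off itself.

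For such Legendrians the linearizations of $\Ac$ obey the duality of Sabloff \cite{Sab} and Ekholm-Etnyre-Sabloff \cite{EESa}. Legout \cite[Theorem 1.1]{Leg} found a duality for $\Ac$ itself: if $\La$ is a horizontally displaceable sphere, then the diagonal bimodule is quasi-isomorphic to a shift by $n+1$ of the inverse dualizing bimodule $\Ac^!$. This is now called a \textit{weak} Calabi-Yau structure. It amounts to a non-degenerate class in the Hochschild homology $\HH_{n+1}(\Ac)$. A \textit{strong} Calabi-Yau structure is a lift of such a class to the negative cyclic homology $\HC^-_{n+1}(\Ac)$, and it is this notion which is used in the theory of Brav-Dyckerhoff \cite{BD}. We construct a strong structure, and we find the exact condition on $\La$ under which either kind of structure exists.

\begin{teo}\label{teo:main}
Let $\La\subset Y$ be a closed, connected, horizontally displaceable Legendrian with C-E algebra $\Ac$. The following are equivalent:
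\begin{enumerate}
\item $\Ac$ admits a strong $(n+1)$-Calabi-Yau structure;
\item $\Ac$ is weakly $d$-Calabi-Yau for some $d\in\Z$;
\item $\Ac^!$ is perfect as a left $\Ac$-module;
\item $H_*(\La;\Z_2)\cong H_*(S^n;\Z_2)$, or $\Ac$ is acyclic.
\end{enumerate}
\end{teo}

The negative cyclic class exists with no assumption on the topology of $\La$. We write $\eta_0^\sharp$ for the bimodule map defined by a Hochschild cycle $\eta_0$, and $\Sigma$ for the shift, see Section \ref{sec:background}.

\begin{teo}\label{teo:class}
For every $\La$ as in Theorem \ref{teo:main}, there is a class in $\HC^-_{n+1}(\Ac)$ whose underlying Hochschild cycle $\eta_0$ induces a map $\eta_0^\sharp\colon\Sigma^{n+1}\Ac^!\to\Ac$ which is surjective in homology.
\end{teo}

The implication (3)$\Rightarrow$(4) rests on the following consequence.

\begin{teo}\label{teo:infinite}
For every $\La$ as in Theorem \ref{teo:main}, the Legendrian contact homology $H_*(\Ac)$ is zero or infinite dimensional.
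\end{teo}

No augmentation of $\Ac$ is assumed in any of these statements.

\medskip

Strong Calabi-Yau structures are known in several neighbouring settings. Ganatra \cite{Gan1} constructed one on the wrapped Fukaya category of a non-degenerate Liouville manifold. Through the surgery isomorphism \cite{BEE,EL} it passes to the C-E algebra of a sphere in the boundary of a subcritical Weinstein domain. In particular, for spheres in $\R^{2n+1}$ statement (1) can be obtained from the literature. Shende-Takeda \cite{ST} and Kuo-Li \cite{KL} constructed strong relative structures on categories of microlocal sheaves. Kuo and Li deduce, again by surgery, a strong relative structure on the C-E algebra with loop space coefficients of a Legendrian in the cosphere bundle of an open manifold. Asplund \cite{Asp} treated a family of singular Legendrians by computing their algebras. These approaches need a cotangent bundle or a Weinstein presentation of the ambient manifold, whereas $P$ here is any Liouville manifold.

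In that generality, the closest results we know are weak ones: Legout's theorem, and the weak relative structure with loop space coefficients announced by Dimitroglou Rizell and Legout \cite{DRL}. See also Ma-Sabloff \cite{MS} for augmentation categories of knots. At the weak level, passing from spheres to homology spheres takes only a small change in Legout's argument (Proposition \ref{prop:triangle}). Our contributions are the negative cyclic lift for arbitrary $P$, the converse (3)$\Rightarrow$(4), and Theorem \ref{teo:infinite}. We have not found the last two in the literature even for general Legendrians in $\R^{2n+1}$. Theorem \ref{teo:infinite} is an analogue of Ganatra's theorem that wrapped Fukaya categories are zero or non-proper \cite{Gan2}, and it follows his strategy of showing that properness is incompatible with a distinguished Hochschild class.

\medskip

The class of Theorem \ref{teo:class} counts discs with boundary on the projection of $\La$ which solve a perturbed Cauchy-Riemann equation and have only negative corners. The perturbation goes from zero to one for which displaceability rules out all solutions. This cobordism is due to Gromov \cite{Gro}, and to Oh \cite{Oh} in the Hamiltonian form used here. Fukaya \cite{Fuk} interpreted it in the free loop space of an embedded Lagrangian, and Li \cite{Li} developed an $S^1$-equivariant version of Fukaya's argument.

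A single perturbation gives a Hochschild cycle. A negative cyclic cycle requires an equivariant family, parametrised by $S^\infty$, of perturbations without solutions. We build it from copies of the displacing Hamiltonian placed near the boundary of the disc at rapidly decreasing scales (Proposition \ref{prop:family}). Its output is a cycle in a small model of the cyclic complex. To check non-degeneracy we only pair this cycle with the count of discs passing through one point of $\La$. The result is $1$, which is a non-linear form of the fundamental class theorem \cite[Theorem 5.5]{EESa}.

We use the standard Fredholm, compactness and gluing theory for discs with corners without reproving it; Section \ref{sec:moduli} says what is needed. We do not treat other coefficients, and we do not compare our class with those of \cite{Gan1,KL}. References to numbered statements of \cite{Leg} follow its arXiv version.

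\section{Background on DG-bimodules and cyclic homology}\label{sec:background}

Everything is over $\Z_2$. Differentials have degree $-1$, so our degrees are opposite to those of \cite{Leg}, and $\Sigma^d$ raises degrees by $d$. We put $\Ac^e=\Ac\otimes\Ac^{op}$.

Let $\Ac$ be a DGA whose diagonal bimodule has a semifree resolution $\Pc\to\Ac$ of finite rank. In particular $\Ac$ is homologically smooth. The \textit{inverse dualizing bimodule} is
\[
\Ac^!=\Hom_{\Ac^e}(\Pc,\Ac\otimes\Ac).
\]
Here maps are linear for the outer bimodule structure of $\Ac\otimes\Ac$, and the inner structure makes $\Ac^!$ a bimodule. The complex $\Pc\otimes_{\Ac^e}\Ac$ computes $\HH_*(\Ac)$. A cycle $\eta_0$ of degree $d$ in this complex defines a DG-bimodule map
\[
\eta_0^\sharp\colon\Sigma^d\Ac^!\to\Ac,\qquad \phi\mapsto(\phi\otimes\id)(\eta_0),
\]
where $(\Ac\otimes\Ac)\otimes_{\Ac^e}\Ac$ is identified with $\Ac$ by $(a'\otimes a'')\otimes v\mapsto a''va'$. Homologous cycles give homotopic maps.

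A \textit{mixed complex} $(C,b,B)$ has operators $b$ and $B$ of degrees $-1$ and $1$, with $b^2=B^2=bB+Bb=0$. A \textit{negative cyclic cycle} of degree $d$ is a sequence $(\eta_k)_{k\geq0}$ with $\eta_k\in C_{d+2k}$ and
\begin{equation}\label{eq:cycle}
b\eta_0=0,\qquad b\eta_k=B\eta_{k-1}\quad(k\geq1).
\end{equation}
These are the cycles of the complex which defines $\HC^-_d(C)$. A morphism of mixed complexes which is a quasi-isomorphism for $b$ induces an isomorphism on $\HC^-$. Taking for $C$ the normalized Hochschild complex with Connes' operator gives $\HC^-_*(\Ac)$, and $(\eta_k)\mapsto\eta_0$ gives the natural map to $\HH_*(\Ac)$.

\begin{defi}[\cite{Gin,BD}]
The DGA $\Ac$ is \textit{weakly $d$-Calabi-Yau} if $\Sigma^d\Ac^!$ and $\Ac$ are quasi-isomorphic DG-bimodules. A \textit{strong $d$-Calabi-Yau structure} is a class $[(\eta_k)]\in\HC^-_d(\Ac)$ such that $\eta_0^\sharp$ is a quasi-isomorphism.
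\end{defi}

The definition in \cite{Gin,Leg} also asks that the quasi-isomorphism be self-dual. This is automatic by \cite[Appendix C]{VdB}.

\begin{lem}\label{lem:surj}
Suppose that $\Ac$ is weakly Calabi-Yau of some dimension. If $\eta_0^\sharp$ is surjective in homology, then it is a quasi-isomorphism.
\end{lem}
\begin{proof}
Up to a shift, $H_*(\Ac^!)$ is isomorphic to $H_*(\Ac)$ as a bimodule over $H_*(\Ac)$. So the map induced by $\eta_0^\sharp$ is identified with multiplication by a central element of $H_*(\Ac)$. Since $1$ is in the image, this element is invertible.
\end{proof}

\begin{lem}\label{lem:proper}
If $\Ac$ has a semifree bimodule resolution of finite rank and $\dim H_*(\Ac)<\infty$, then $\HH_d(\Ac)=0$ for all $d\neq0$.
\end{lem}
\begin{proof}
We use Keller's functoriality theorem \cite[Section 2]{Kel}. An $\Ac$-$\Bc$-bimodule $M$ which is perfect over $\Bc$ induces a degree $0$ map $M_*\colon\HH_*(\Ac)\to\HH_*(\Bc)$. This map depends only on the class of $M$ in the Grothendieck group of such bimodules, and does so additively. Derived tensor products correspond to compositions, and the diagonal induces the identity.

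As $\dim H_*(\Ac)<\infty$, the theorem applies to $\Ac$ viewed as an $\Ac$-$\Z_2$-bimodule. It also applies to $\Ac$ viewed as a $\Z_2$-$\Ac$-bimodule. The tensor product of these two is the free bimodule $\Ac\otimes\Ac$. Hence $(\Ac\otimes\Ac)_*$ factors through $\HH_*(\Z_2)=\Z_2$, and so it vanishes in non-zero degrees. The diagonal is a finite iterated extension of shifts of $\Ac\otimes\Ac$. Therefore the identity of $\HH_*(\Ac)$ is an integer multiple of $(\Ac\otimes\Ac)_*$.
\end{proof}

\section{Moduli spaces}\label{sec:moduli}

From now on $\La$ is as in Theorem \ref{teo:main}. After a small Legendrian isotopy, the projection $\iota\colon\La\to P$ is an immersion with transverse double points, which correspond to the Reeb chords. Put $L=\iota(\La)$ and $\omega=d\beta$. A chord $c$ has a length $\ell(c)>0$ and a degree $|c|=\CZ(c)-1$. Both are extended additively to words of chords.

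Fix a compactly supported Hamiltonian $H_t$, $t\in[0,1]$, whose time one map displaces $L$. We may assume that $H_t=0$ for $t\notin[\ep,1-\ep]$, for some $\ep\in(0,\frac12)$. Put $\|H\|=\int_0^1\max|H_t|\,dt$. Fix also a smooth non-decreasing function $\rho\colon\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

\subsection{Pseudo-holomorphic discs}

Let $D\subset\C$ be the closed unit disc. We consider continuous maps $u\colon(D,\partial D)\to(P,L)$ together with a lift $\tilde u$ of $u|_{\partial D}$ to $\La$. The lift is continuous except at finitely many \textit{corners}, where it jumps between the two ends of a chord. A corner is \textit{positive} if the $z$-coordinate jumps up when $\partial D$ is run counterclockwise, and \textit{negative} otherwise. Stokes' theorem gives
\begin{equation}\label{eq:area}
\int_Du^*\omega=\sum_{\text{positive corners}}\ell(c)-\sum_{\text{negative corners}}\ell(c).
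\end{equation}

Let $J$ be a generic compatible almost complex structure on $P$, adapted to $\La$ as in \cite{EES} and cylindrical outside a Liouville domain $P_0$. We take $P_0$ to contain $L$ and the support of $H$ in its interior. Let $\cM(c;w)$ be the space of non-constant $J$-holomorphic discs, modulo reparametrisation, with one positive corner at $c$ and with negative corners spelling the word $w$ counterclockwise from it. It is transversely cut out, of dimension $|c|-|w|-1$, see \cite{EES} and \cite[Section 2.2]{EESa}.

Choose a point $p\in\La$ which is not an end of a chord and is a regular value of all boundary evaluation maps of these spaces. Let $\cM_p(c;w',w'')$ be the space of discs in $\cM(c;w'w'')$ with a boundary marked point which lies between $w'$ and $w''$ and is sent to $p$ by $\tilde u$. It is a manifold of dimension $|c|-|w'|-|w''|-n$.

\subsection{Perturbed discs}

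Let $\Kc$ be the vector space of $1$-forms $K$ on $D$, with values in $C^\infty(P)$, which are supported in a compact subset of $\operatorname{int}(D)\times P_0$. In a smooth family we require these supports to stay locally in a fixed compact subset. Let $X_K$ be the associated $1$-form with values in Hamiltonian vector fields.

A \textit{$K$-solution with word $w=a_1\cdots a_m$}, $m\geq0$, consists of distinct counterclockwise ordered points $z_1,\dots,z_m\in\partial D$ and a map $u$ as above, of finite energy, such that
\[
(du-X_K)^{0,1}=0.
\]
We require a negative corner at $a_i$ at each $z_i$, and no other corner. We do not divide by reparametrisations. Since $J$ does not depend on the point of $D$, the group $S^1$ acts by rotating $K$ and its solutions simultaneously.

By the maximum principle every solution lies in $P_0$. Let $F_K$ be the curvature of $K$ and put $\|K\|=\int_D\max_P|F_K|$. The energy $E(u)=\frac12\int|du-X_K|^2$ differs from $\int u^*\omega$ by the integral of $F_K$ along $u$ \cite[Section 8]{Sei}. There is no boundary term, because $K$ vanishes near $\partial D$. With \eqref{eq:area} we obtain
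\begin{equation}\label{eq:energy}
E(u)+\ell(w)\leq\|K\|.
\end{equation}
In particular, the solutions for $K=0$ are the constant maps without corners. Moreover, only finitely many words occur in a compact family of perturbations.

\subsection{An equivariant family without solutions}

Let $B_k$ be the closed unit ball of $\C^{k+1}$, with coordinates $\zeta=(\zeta_0,\dots,\zeta_k)$, and put $B_{-1}=\{0\}$. We include $B_{k-1}$ in $B_k$ as $\{\zeta_k=0\}$. The group $S^1$ acts by scalar multiplication on the balls and on $S^\infty=\bigcup_k\partial B_k$.

\begin{prop}\label{prop:family}
There is an $S^1$-equivariant map $S^\infty\to\Kc$, $\zeta\mapsto K^\infty_\zeta$, smooth on each $\partial B_k$, such that no $K_\zeta^\infty$ admits a solution, whatever the word.
\end{prop}
\begin{proof}
There is a $\delta>0$ such that every path $\gamma\colon[0,1]\to P_0$ with both ends on $L$ satisfies
\begin{equation}\label{eq:delta}
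\int_0^1|\dot\gamma-X_{H_t}(\gamma)|^2\,dt\geq\delta.
\end{equation}
Otherwise the Arzel\`a-Ascoli theorem would produce a trajectory of $H$ from $L$ to $L$.

\textit{The building blocks.} Write the points of $D\setminus\{0\}$ as $e^{i\xi}$, with $\xi\in\C/2\pi\Z$ and $\operatorname{Im}\xi\geq0$. Rotations become real translations of $\xi$. Fix $C\geq3$ with $e^{-\pi(C-2)}<\sin\pi\ep$. For $R\geq2$ and $j\geq0$ put
\[
r_j=e^{-\pi j(R+C)},\qquad r_j'=e^{-\pi(R+2)}r_j,\qquad\text{so that}\quad r_{j+1}=e^{-\pi(C-2)}r_j'<r_j'\sin\pi\ep.
\]
For $\theta\in\R/2\pi\Z$, the half annulus $r_j'\leq|\xi-\theta|\leq r_j$ has conformal coordinates $(s,t)\in[-R-2,0]\times[0,1]$ given by $\xi-\theta=r_je^{\pi(s+it)}$. On it we define
\[
G_j(R,\theta)=\rho(-s)\,\rho(s+R+2)\,H_t\,dt,
\]
and we extend by zero. This is an element of $\Kc$ which depends smoothly on $(R,\theta)$. It equals $H_t\,dt$ for $s\in[-R-1,-1]$. Its curvature is the $s$-derivative of the cut-off function times $H_t\,ds\wedge dt$, up to sign, so $\|G_j(R,\theta)\|\leq2\|H\|$. Its support lies in the band
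\[
r_j'\sin\pi\ep\leq\operatorname{Im}\xi\leq r_j .
\]
For a given $R$ these bands are pairwise disjoint, and they do not depend on $\theta$.

\textit{The family.} For $\zeta\in S^\infty$ put
\[
\lambda_j=\rho\big(2^{j+2}|\zeta_j|^2-1\big),\qquad N=\sum_j\lambda_j,\qquad R=2+\frac{2\|H\|N}{\delta},
\]
and define
\[
K^\infty_\zeta=\sum_j\lambda_j\,G_j(R,\arg\zeta_j).
\]
As $\lambda_j$ vanishes near $\zeta_j=0$, the sum is finite and is smooth on each sphere. It is equivariant because $\lambda_j$ and $R$ are invariant. The summands have disjoint supports, and each has curvature linear in $\lambda_j$. Hence
\begin{equation}\label{eq:norm}
\|K_\zeta^\infty\|\leq2\|H\|N.
\end{equation}

\textit{Absence of solutions.} Since $\sum|\zeta_j|^2=1$, there is a $j$ with $|\zeta_j|^2\geq2^{-j-1}$, and then $\lambda_j=1$. In the coordinates of the $j$-th half annulus, consider the semicircles $\Gamma_s=\{s\}\times[0,1]$ for $s\in[-R-1,-1]$. The summands with $i<j$ are supported in $\operatorname{Im}\xi>r_j$, so they miss every $\Gamma_s$. A summand with $i>j$ is supported within distance $r_i$ of a point. The radii of the semicircles that it meets therefore lie in an interval of length $2r_i$, and the corresponding values of $s$ have measure at most $2r_i/(\pi r_j')$. Now
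\[
\sum_{i>j}\frac{2r_i}{\pi r_j'}=\frac2\pi\cdot\frac{e^{-\pi(C-2)}}{1-e^{-\pi(R+C)}}<1 .
\]
So $K^\infty_\zeta=H_t\,dt$ along $\Gamma_s$ for a set of values of $s$ of measure at least $R-1$.

Let $u$ be a solution. Along these semicircles its energy density is $|\partial_tu-X_{H_t}|^2$, and $u|_{\Gamma_s}$ has both ends on $L$. By \eqref{eq:delta},
\[
E(u)\geq(R-1)\delta=\delta+2\|H\|N.
\]
This contradicts \eqref{eq:energy} and \eqref{eq:norm}.
\end{proof}

\subsection{Parametrised moduli spaces}

We extend the family to the balls by
\[
K_\zeta=\rho(2|\zeta|-1)K^\infty_{\zeta/|\zeta|}+Q_\zeta,
\]
where $Q$ is equivariant, is smooth on each $B_k$, and vanishes for $|\zeta|\leq\frac12$ and for $|\zeta|=1$. Consider the half balls
\[
Z_k=\{\zeta\in B_k:\ |\zeta|<1,\ \zeta_k\in(0,\infty)\},\qquad\dim Z_k=2k+1.
\]
The boundary of $Z_k$ consists of $B_{k-1}$ and of points with $|\zeta|=1$. The interior of $B_{k-1}$ is the disjoint union of $\{0\}$ and of the sets $S^1\cdot Z_j\cong S^1\times Z_j$ for $j<k$.

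Let $\cN_k(w)$ be the space of pairs formed by a point $\zeta\in Z_k$ and a $K_\zeta$-solution with word $w=a_1\cdots a_m$. We single out three subspaces:
\begin{itemize}
\item $\check\cN_k(w)$, where the point $1\in\partial D$ lies in the open arc going counterclockwise from $z_m$ to $z_1$ (there is no condition if $m=0$);
\item $\hat\cN_k(w)$, where $m\geq1$ and $z_1=1$;
\item $\cN_p(w)\subset\check\cN_0(w)$, where $\tilde u(1)=p$.
\end{itemize}
The Hamiltonian term does not affect the index formula of \cite{EES}. For a fixed $K$, a disc without corners has index $n$, and a freely moving negative corner at $a$ contributes $-|a|$. The expected dimensions are thus
\begin{equation}\label{eq:dim}
\begin{gathered}
\dim\cN_k(w)=\dim\check\cN_k(w)=n+2k+1-|w|,\\
\dim\hat\cN_k(w)=n+2k-|w|,\qquad\dim\cN_p(w)=1-|w|.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:transv}
One can choose $Q$ so that all these spaces are transversely cut out.
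\end{lem}
\begin{proof}
We argue by induction on $k$. Suppose that $Q$ is chosen on $B_{k-1}$. Writing $\zeta=(\zeta',\zeta_k)$, extend it to $B_k$ by
\[
\big(1-\rho(2|\zeta_k|^2/|\zeta|^2)\big)\,Q_{|\zeta|\zeta'/|\zeta'|}.
\]
We may add to this any family on $Z_k\cap\{|\zeta|>\frac12\}$ which vanishes to infinite order on the boundary of that set. Indeed $Z_k$ is a slice for a free action, so such a family extends equivariantly and smoothly to $B_k$. Equivariance therefore puts no constraint on the perturbation over $Z_k$.

Let $u$ be a solution over a point $\zeta\in Z_k$ with $|\zeta|>\frac12$. By the maximum principle and unique continuation, $u^{-1}(\operatorname{int}P_0)$ is dense in $D$. At a point of this set in $\{|z|<\frac12\}$, a variation of $Q$ supported near that point can give $X_Q^{0,1}$ any value. An element of the cokernel of the universal linearised operator must then vanish on an open set, and so vanishes identically. This argument keeps the corners fixed, and it also works for variations of $u$ which vanish at $1$. The Sard-Smale theorem now applies as in \cite[Section 9]{Sei}. For $|\zeta|\leq\frac12$ the only solutions are the constants. They are regular, and evaluation at $1$ identifies them with $\La$.
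\end{proof}

We fix such a $Q$. Rotating a solution over $S^1\cdot Z_j$ gives a solution over $Z_j$. So \eqref{eq:dim} gives the following bounds for a $K_\zeta$-solution with non-empty word $w$:
\begin{equation}\label{eq:bounds}
\begin{array}{ll}
|w|\leq n+2k+1&\text{if }\zeta\in Z_k,\\
|w|\leq n+2k&\text{if }\zeta\in Z_k\text{ and some corner is at }1,\\
|w|\leq n+2k-1&\text{if }\zeta\in B_{k-1},\text{ with equality only if }k\geq1\text{ and }\zeta\in S^1\cdot Z_{k-1}.
\end{array}
\end{equation}

\begin{lem}\label{lem:compact}
Every sequence in $\cN_k(w)$ has a subsequence converging to a \emph{broken solution}. This consists of a $K_\zeta$-solution $u_0$, with some word $w_0$ and with $\zeta\in Z_k\cup B_{k-1}$, and of trees formed by $r\geq0$ non-constant $J$-holomorphic discs. Each disc has exactly one positive corner, by which it is attached to a negative corner of the preceding component. We have
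\[
|w_0|\geq|w|+r.
\]
For a sequence in $\cN_p(w)$, if the marked point $1$ ends up on one of the discs, then $u_0$ has a corner at $1$ and $|w_0|\geq|w|+n+r-1$.
\end{lem}
\begin{proof}
Solutions lie in $P_0$ and have bounded energy, so Gromov compactness applies. There are no sphere bubbles since $P$ is exact. The limit is a principal component with trees of $J$-holomorphic discs attached to its boundary.

We examine these discs starting from the leaves. By induction, the special points of a disc other than its root are negative corners, together with the marked point if it is present. If the disc is non-constant, \eqref{eq:area} forces its root to be a positive corner, and the matching corner of the preceding component is then negative. Suppose that the disc is constant. By stability it has at least two special points besides the root. It cannot carry both a corner and the marked point, because $\iota(p)$ is not a double point. So it has at least two negative corners and at most one positive corner, all at the same chord. This contradicts \eqref{eq:area}.

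Thus $u_0$ has only negative corners, and Proposition \ref{prop:family} excludes $|\zeta|=1$. Finally, a disc in $\cM(c;v)$ has $|c|\geq|v|+1$, and a disc in $\cM_p(c;v',v'')$ has $|c|\geq|v'v''|+n$. Summing over the discs gives the inequalities.
\end{proof}

Conversely, we use the gluing theorem at a transverse double point \cite{EES}; see \cite{CDGG} for its use with a Hamiltonian term and an immersed boundary condition. We need it in the following form.

\medskip
\noindent\textbf{Gluing.} \textit{A broken solution with $r=1$ and $\zeta\in Z_k$, whose two components are rigid, is the limit of exactly one end of the corresponding one-dimensional space $\check\cN_k(w)$, $\hat\cN_k(w)$ or $\cN_p(w)$.}
\medskip

Here rigidity takes into account the constraints at the point $1$. If the corner $z_1$ (for $\hat\cN_k$) or the marked point (for $\cN_p$) lies on the disc, then the disc is attached at $1$. Our setting is the standard one for this theorem. Both components are regular, and the Hamiltonian term vanishes near $\partial D$, hence on the disc and on the neck. Moreover, a domain with a distinguished boundary point placed at $1$ is the same thing as an abstract pointed disc with one interior marked point, placed at $0$. So the $K_\zeta$ form a smooth family of perturbation data on the usual compactified space of such domains, supported on the component containing the interior point.

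\section{The Chekanov-Eliashberg DGA and its cyclic complex}\label{sec:CE}

The algebra $\Ac$ is the free unital algebra on the Reeb chords, with
\[
\partial c=\sum_{|w|=|c|-1}\#\cM(c;w)\,w .
\]
Up to stable tame isomorphism it depends only on the Legendrian isotopy class of $\La$ \cite{EES}. By \cite{DR} it agrees with the version defined in the symplectisation, which is the one used in \cite{Leg}.

Let $\Pc$ be the free bimodule on a generator $x$ of degree $0$ and on generators $\hat c$ of degree $|c|+1$, one for each chord. Let $S\colon\Ac\to\Pc$ be the derivation with $S(c)=\hat c$. Define
\[
dx=0,\qquad d\hat c=S(\partial c)+cx+xc .
\]
As $\Ac$ is a tensor algebra, the kernel of the multiplication $\Ac\otimes\Ac\to\Ac$ is freely generated by the elements $c\otimes1+1\otimes c$, and $\Pc$ is the cone of its inclusion. So $x\mapsto1$, $\hat c\mapsto0$ defines a quasi-isomorphism $\Pc\to\Ac$. It is a semifree resolution of finite rank, because $\partial$ decreases length. This is the resolution of \cite[Proposition 6.4]{Leg}.

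The complex $\Xc=\Pc\otimes_{\Ac^e}\Ac$ has a basis formed by the elements $\check w=x\otimes w$, for all words $w$, and $\hat w=\hat c\otimes v$, for all non-empty words $w=cv$. We extend both notations linearly. The differential is
\begin{equation}\label{eq:b}
b\check w=(\partial w)^{\vee},\qquad
b\,\widehat{cv}=(cv+vc)^{\vee}+(c\,\partial v)^{\wedge}+\sum_{w'aw''\in\partial c}(aw''vw')^{\wedge}.
\end{equation}
The last sum runs over the words of $\partial c$ and over the choices of a letter $a$ in them. For $w=a_1\cdots a_m$ we also put
\begin{equation}\label{eq:B}
B\check w=\sum_{i=1}^m(a_i\cdots a_ma_1\cdots a_{i-1})^{\wedge},\qquad B\hat w=0 .
\end{equation}
This is the DG form of the $X$-complex of Cuntz-Quillen \cite{CQ}.

\begin{lem}\label{lem:X}
$(\Xc,b,B)$ is a mixed complex which computes $\HH_*(\Ac)$ and $\HC^-_*(\Ac)$, compatibly with the map from the latter to the former.
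\end{lem}
\begin{proof}
Map the normalized bar resolution to $\Pc$ by $[\,]\mapsto x$, $[a]\mapsto S(a)$, and $[a_1|\cdots|a_q]\mapsto0$ for $q\geq2$. This is a chain map, because $S$ is a derivation and $dS(a)=S(\partial a)+ax+xa$ for all $a\in\Ac$. Being a map of semifree resolutions of $\Ac$, it is a homotopy equivalence. Applying $-\otimes_{\Ac^e}\Ac$ gives a surjective quasi-isomorphism $\pi$ from the normalized Hochschild complex to $\Xc$.

Connes' operator sends a chain $w$ of length $0$ to $1[w]$, and $\pi(1[w])=B\check w$. It sends chains of length at least $1$ to chains of length at least $2$, which $\pi$ kills. So $\pi$ intertwines Connes' operator with $B$, and the lemma follows.
\end{proof}

The discs through $p$ define an element $\Theta\in\Ac^!$ of degree $-n-1$:
\[
\Theta(x)=0,\qquad\Theta(\hat c)=\sum_{|w'w''|=|c|-n}\#\cM_p(c;w',w'')\,w'\otimes w''.
\]
For a sphere, this count is the value of Legout's Calabi-Yau map on her generator $x_{01}$.

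\begin{lem}\label{lem:theta}
$\Theta$ is a cycle.
\end{lem}
\begin{proof}
Consider a one-dimensional space $\cM_p(c;w',w'')$. By the argument of Lemma \ref{lem:compact} and by gluing, its ends are the pairs of rigid discs joined at a corner, one of which carries the marked point. The pairs in which it lies on the disc with positive corner $c$ count the coefficient of $w'\otimes w''$ in $\partial\Theta(\hat c)$. The other pairs count its coefficient in $\Theta(S(\partial c))=\Theta(d\hat c)$.
\end{proof}

\section{The negative cyclic class}\label{sec:class}

By Lemma \ref{lem:compact} and \eqref{eq:bounds}, the zero-dimensional spaces $\check\cN_k(w)$, $\hat\cN_k(w)$ and $\cN_p(w)$ are compact. By \eqref{eq:energy}, for each $k$ only finitely many of them are non-empty. We can therefore define
\[
\eta_k=\sum_{|w|=n+2k+1}\#\check\cN_k(w)\,\check w+\sum_{|w|=n+2k}\#\hat\cN_k(w)\,\hat w\ \in\ \Xc_{n+1+2k}.
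\]

\begin{prop}\label{prop:cycle}
The sequence $(\eta_k)_{k\geq0}$ is a negative cyclic cycle of degree $n+1$.
\end{prop}
\begin{proof}
Put $\eta_{-1}=0$. We show that each basis element has coefficient zero in $b\eta_k+B\eta_{k-1}$, which is \eqref{eq:cycle}. We use the notation of Lemma \ref{lem:compact} for limits.

\textit{The coefficient of $\check w$, for $|w|=n+2k$.} Since $n\geq1$, the word $w=a_1\cdots a_m$ is non-empty. The space $\check\cN_k(w)$ has dimension one. By \eqref{eq:bounds}, any limit has $\zeta\in Z_k$ and $r\leq1$, and if $r=1$ then $u_0$ has no corner at $1$. There are thus two kinds of ends.
\begin{enumerate}
\item[(i)] $r=1$. Then $u_0\in\check\cN_k(w_0)$ is rigid, and $w$ is obtained from $w_0$ by replacing a letter $c$ with the word of a rigid disc with positive corner $c$. These ends count the coefficient of $\check w$ in $\sum\#\check\cN_k(w_0)\,(\partial w_0)^\vee$.
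\item[(ii)] $r=0$, and $z_1$ or $z_m$ reaches $1$. By transversality, each point of $\hat\cN_k(w)$ gives one end with $z_1\to1$, and each point of $\hat\cN_k(a_ma_1\cdots a_{m-1})$ gives one end with $z_m\to1$. These ends count the coefficient of $\check w$ in $\sum\#\hat\cN_k(cv)\,(cv+vc)^\vee$.
\end{enumerate}
The number of ends is even. By \eqref{eq:b}, the coefficient of $\check w$ in $b\eta_k$ vanishes, and by \eqref{eq:B} there is no such term in $B\eta_{k-1}$.

\textit{The coefficient of $\hat w$, for $w=a_1\cdots a_m$ non-empty with $|w|=n+2k-1$.} The space $\hat\cN_k(w)$ has dimension one. In any limit $u_0$ has a corner at $1$. By \eqref{eq:bounds} there are three kinds of ends.
\begin{enumerate}
\item[(iii)] $r=1$, $\zeta\in Z_k$, and the disc is attached at a corner other than $1$. These ends count the coefficient of $\hat w$ in $\sum\#\hat\cN_k(cv)\,(c\,\partial v)^\wedge$.
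\item[(iv)] $r=1$, $\zeta\in Z_k$, and the disc is attached at $1$. Then $u_0\in\hat\cN_k(cv)$ and the disc lies in $\cM(c;w'aw'')$, where $a$ is the limit of the corner $z_1$. Reading counterclockwise from this corner gives $w=aw''vw'$. These ends count the contribution of the last sum in \eqref{eq:b}.
\item[(v)] $r=0$, $k\geq1$ and $\zeta\in S^1\cdot Z_{k-1}$.
\end{enumerate}
Together, (iii) and (iv) count the coefficient of $\hat w$ in $b\eta_k$.

It remains to count the ends (v). By equivariance, the solutions with word $w$ over the open subset $S^1\cdot Z_{k-1}$ of $B_{k-1}$ form the regular space $S^1\times\cN_{k-1}(w)$, and $\cN_{k-1}(w)$ has dimension zero. Each $S^1$-orbit meets the condition $z_1=1$ exactly once, transversely. So the solutions of type (v) are in bijection with $\cN_{k-1}(w)$. Each of them is a regular point over the boundary of $Z_k$, and hence is the limit of exactly one end.

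By \eqref{eq:bounds}, no element of $\cN_{k-1}(w)$ has a corner at $1$. Sorting its elements by the arc which contains $1$, we get
\[
\#\cN_{k-1}(w)=\sum_{i=1}^m\#\check\cN_{k-1}(a_i\cdots a_ma_1\cdots a_{i-1}).
\]
By \eqref{eq:B}, this is the coefficient of $\hat w$ in $B\eta_{k-1}$. Since the total number of ends is even, the proof is complete.
\end{proof}

\begin{prop}\label{prop:unit}
Let $h=\sum_{|w|=1}\#\cN_p(w)\,w\in\Ac$. Then $\eta_0^\sharp(\Theta)=1+\partial h$.
\end{prop}
\begin{proof}
By definition,
\begin{equation}\label{eq:pairing}
\eta_0^\sharp(\Theta)=\sum\#\hat\cN_0(cv)\,\#\cM_p(c;w',w'')\;w''vw'.
\end{equation}
Let $w$ be a word of degree $0$, possibly empty. By Lemma \ref{lem:compact} and \eqref{eq:dim}, the one-dimensional space $\cN_p(w)$ has the following ends.
\begin{enumerate}
\item[(i)] $\zeta\to0$. Near $\zeta=0$ the only solution is the constant map at $p$. This gives one end if $w$ is empty, and none otherwise.
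\item[(ii)] Discs break off and the marked point stays on $u_0$. Then $u_0\in\cN_p(w_0)$, so $r\leq|w_0|\leq1$. Hence $r=1$, and these ends count the coefficient of $w$ in $\partial h$.
\item[(iii)] The marked point ends up on a disc. Then $u_0\in\hat\cN_0(cv)$ for some word $cv$, so $n+r-1\leq|cv|\leq n$. Hence $r=1$, and the disc is a rigid element of some $\cM_p(c;w',w'')$. Reading counterclockwise from the marked point gives $w=w''vw'$. These ends count the coefficient of $w$ in \eqref{eq:pairing}.
\end{enumerate}
The number of ends is even, which gives the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:class}]
By Proposition \ref{prop:cycle} and Lemma \ref{lem:X}, the sequence $(\eta_k)$ defines a class in $\HC^-_{n+1}(\Ac)$ which lifts $[\eta_0]$. By Lemma \ref{lem:theta} and Proposition \ref{prop:unit}, the image of $\eta_0^\sharp$ in homology contains $1$. This image is an ideal, so it is all of $H_*(\Ac)$.
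\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:infinite}]
Suppose that $\dim H_*(\Ac)<\infty$. Lemma \ref{lem:proper} gives $\HH_{n+1}(\Ac)=0$. Then $\eta_0$ is a boundary, and $\eta_0^\sharp$ is zero in homology. It is also surjective in homology, so $H_*(\Ac)=0$.
\end{proof}

\section{The Calabi-Yau structure}\label{sec:CY}

\subsection{The Rabinowitz bimodule of a $2$-copy}

For a sphere, the next proposition is the quasi-isomorphism of \cite{Leg}. We follow Legout's proof and keep track of the additional critical points. After linearization one obtains the duality sequence of \cite{EESa}.

\begin{prop}\label{prop:triangle}
Let $W=\bigoplus_{0<i<n}H_i(\La;\Z_2)$, with $H_i$ placed in degree $i-n$. There is an exact triangle of DG-bimodules
\[
\Ac^!\longrightarrow\Sigma^{-n-1}\Ac\longrightarrow\Ac\otimes W\otimes\Ac\longrightarrow\Sigma\Ac^!.
\]
\end{prop}
\begin{proof}
The statement is invariant under quasi-isomorphisms of DGAs, so we may choose the auxiliary data as in \cite{EESa,Leg}. Since $\La$ is connected, it has a negative Morse function $f$ with a single local maximum $y$ and a single local minimum $x$. Let $\La_1$ be the push-off of $\La$ by a small multiple of $f$, and let $F$ be the Rabinowitz bimodule of $(\La,\La_1)$ defined in \cite[Section 5]{Leg}. As a graded bimodule it is freely generated by the mixed chords, namely:
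\begin{itemize}
\item chords $c^+$ and $c^-$ for each chord $c$ of $\La$, of degrees $|c|+1-n$ and $-|c|-1$;
\item a Morse chord for each critical point of $f$, of degree $i-n$ if the point has index $i$.
\end{itemize}
We use two results, both of which hold for any closed Legendrian.

The first is \cite[Theorem 5.1]{Leg}: the Rabinowitz bimodule of a horizontally displaceable pair is acyclic. So $F$ is acyclic.

The second is the description of the rigid discs of a $2$-copy in \cite[Theorem 3.6]{EESa}. Those between two chords $c^+,a^+$, or between two chords $a^-,c^-$, correspond to rigid discs of $\La$ with positive corner $c$ and a distinguished negative corner $a$. Those between two Morse chords correspond to rigid flow lines of $f$. Those between a Morse chord and a chord $c^\pm$ correspond to rigid \textit{generalized discs}. These are discs of $\La$ with positive corner $c$, possibly trivial strips, with a flow line joining the boundary to the critical point.

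For action reasons, the chords $c^-$ generate a sub-bimodule of $F$, and so do the chords $c^-$ together with the Morse chords. The description of discs gives the following components of the differential; compare \cite[Lemma 6.1, Propositions 6.4 and 6.5]{Leg}.
\begin{enumerate}
\item[(a)] The component of $dc^+$ along the chords $a^+$ is $\sum_{w'aw''\in\partial c}w'a^+w''$.
\item[(b)] $da^-=\sum_c\sum_{w'aw''\in\partial c}w''c^-w'$.
\item[(c)] The component between Morse chords is the Morse differential of $f$, with no pure chords as coefficients.
\item[(d)] The component of $dc^+$ along $x$ is $cx+xc$, and the component of $dy$ along $c^-$ is $cc^-+c^-c$.
\end{enumerate}
Only (d) uses our choice of $f$. The stable manifold of $x$ and the unstable manifold of $y$ are open and dense, and generically they contain the ends of all chords. Attaching a flow line to $x$ or from $y$ is therefore an open condition on a boundary point of the disc. So a rigid generalized disc of this kind is a trivial strip, with the flow line attached at one of the two ends of $c$. This gives the two terms in each formula of (d).

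A critical point of index $n-1$ is joined to $y$ by exactly two flow lines, and a critical point of index $1$ is joined to $x$ by exactly two flow lines. So over $\Z_2$ the Morse complex is a direct sum $\langle y\rangle\oplus M\oplus\langle x\rangle$, where $M$ is spanned by the other critical points and $H_*(M)=W$. We obtain DG-sub-bimodules
\[
F_0=\langle c^-,\,y\rangle\ \subset\ F_1=\langle c^-,\,y,\,M\rangle\ \subset\ F .
\]
By (a) and (d), the assignment $c^+\mapsto\hat c$, $x\mapsto x$ identifies $F/F_1$ with $\Sigma^{-n}\Pc$. By (b) and (d), sending $c^-$ and $y$ to the basis dual to $\hat c$ and $x$ identifies $F_0$ with $\Hom_{\Ac^e}(\Pc,\Ac\otimes\Ac)=\Ac^!$. By (c), we have $F_1/F_0=\Ac\otimes M\otimes\Ac\simeq\Ac\otimes W\otimes\Ac$.

Since $F$ is acyclic, $F_1\simeq\Sigma^{-1}(F/F_1)\simeq\Sigma^{-n-1}\Ac$. The required triangle is $F_0\to F_1\to F_1/F_0$.
\end{proof}

\subsection{The equivalence}

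\begin{proof}[Proof of Theorem \ref{teo:main}]
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are immediate.

(4)$\Rightarrow$(1). If $\Ac$ is acyclic, then so is every DG-bimodule, and the zero class is a strong Calabi-Yau structure. If $\La$ is a $\Z_2$-homology sphere, then $W=0$, and $\Ac$ is weakly $(n+1)$-Calabi-Yau by Proposition \ref{prop:triangle}. For the class given by Theorem \ref{teo:class}, Lemma \ref{lem:surj} then shows that $\eta_0^\sharp$ is a quasi-isomorphism. So this class is a strong $(n+1)$-Calabi-Yau structure.

(3)$\Rightarrow$(4). Suppose that $\Ac^!$ is perfect as a left module and that $W\neq0$. We must show that $\Ac$ is acyclic. By Proposition \ref{prop:triangle}, the left module $\Ac\otimes W\otimes\Ac$ is perfect. The complex $W\otimes\Ac$ is homotopy equivalent to its homology. So this module is quasi-isomorphic to a direct sum of shifted copies of $\Ac$, indexed by a basis of $W\otimes H_*(\Ac)$.

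Perfect modules are compact, so the identity of this sum factors, in the derived category, through a finite partial sum. If $H_*(\Ac)$ were infinite dimensional, some summand would lie outside this partial sum and would have non-zero homology, which is impossible. Hence $\dim H_*(\Ac)<\infty$, and $\Ac$ is acyclic by Theorem \ref{teo:infinite}.
\end{proof}

\begin{rem}
Displaceability cannot simply be dropped. The zero section of $J^1(N)$, for $N$ closed and connected, has $\Ac=\Z_2$. This algebra is weakly $0$-Calabi-Yau whatever the topology of $N$. It is not $(n+1)$-Calabi-Yau, and its homology is non-zero and finite dimensional.
\end{rem}

\section{Examples: doubles of domains}

Let $n\geq2$, and let $U\subset\R^n$ be a compact connected smooth domain built from handles of index at most $n-2$. Choose a Morse function $g\colon U\to[0,\infty)$ having $\partial U=g^{-1}(0)$ as a regular level, and whose critical points all have index at least $2$. The front $z=\pm g^{3/2}$ defines a Legendrian $\La_U\subset\R^{2n+1}$ with vanishing Maslov class, diffeomorphic to the double of $U$. Its Reeb chords are the critical points of $g$, and the degree of a chord is the Morse index, by the formula recalled in \cite[Section 2.4]{EESa}. Thus $\Ac$ is zero in degree $1$, and so it is not acyclic.

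\begin{ex}
If $U$ is a ball and $g$ has a single critical point, then $\La_U$ is the unknot, and $\Ac=\Z_2[a]$ with $|a|=n$ and $\partial=0$. The space $\Xc_{n+1}$ is spanned by $\hat a$. Proposition \ref{prop:unit} then forces $\eta_0=\hat a$ and $\Theta(\hat a)=1\otimes1$.
\end{ex}

\begin{ex}
Let $n\geq5$, and let $U$ be a regular neighbourhood of the complex obtained by attaching a $2$-cell to a circle by a map of degree $3$. The double $\La_U$ bounds the $\Z_2$-acyclic manifold $U\times[0,1]$, so it is a $\Z_2$-homology sphere. It retracts onto $U$, so it is not simply connected. Its C-E algebra has a strong $(n+1)$-Calabi-Yau structure.
\end{ex}

\begin{ex}
If $U\cong S^j\times D^{n-j}$ with $1\leq j\leq n-2$, then $\La_U\cong S^j\times S^{n-j}$. Its C-E algebra is not weakly Calabi-Yau in any dimension. By Theorem \ref{teo:main}, the same holds for every horizontally displaceable Legendrian embedding of this manifold whose algebra is not acyclic.
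\end{ex}

\end{document}
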